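# Mean curvature flow beyond the Andrews–Baker pinching constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrews and Baker proved that a closed submanifold of Euclidean space with $H\ne0$ and $|h|^2\le c|H|^2$ shrinks to a round point. Their constant is sharp for $n\ge4$, and equals $2/3$ for $n=2$ and $4/9$ for $n=3$. We raise these two constants to $7/10$ and $10/21$, in every codimension. For $n\ge4$ we prove the theorem under a strictly weaker hypothesis. We also show that the constant for surfaces cannot exceed $3/4$, so the Veronese value $5/6$ is not the threshold.

## 1. Known results and new results

Let $F:M^n\times[0,T)\to\mathbb R^{n+k}$, $n\ge2$, be the maximal mean curvature flow of an immersion $F_0$ of a closed connected manifold. Write $h$ for the second fundamental form, $H=\operatorname{tr}h$, and $B=h-\frac1n g\otimes H$. Enlarging the ambient space, we may assume $k\ge2$.

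The flow *shrinks to a round point* if, for some $x_0$, the maps $(F_t-x_0)/\sqrt{2n(T-t)}$ converge smoothly, up to reparametrisation, to an embedding onto a unit $n$-sphere in an $(n+1)$-plane. The main result of Baker's thesis is the following.

**Theorem AB** ([AB, Theorem 1], [B, Main Theorem 2]). *Suppose $F_0$ satisfies $H\ne0$ and $|h|^2\le\min\{\frac4{3n},\frac1{n-1}\}|H|^2$. Then the flow shrinks to a round point.*

Let $c_n^*$ be the supremum of the constants for which this statement holds in all codimensions. The products $S^{n-1}(\varepsilon)\times S^1$ give $c_n^*=\frac1{n-1}$ for $n\ge4$. In the two remaining dimensions the best bounds known to me are those of [AB, B]:
$$\tfrac23\le c_2^*\le\tfrac56,\qquad \tfrac49\le c_3^*\le\tfrac12 .$$
The value $5/6$ comes from the Veronese surface. The value $\frac4{3n}$ is where the reaction terms stop preserving $|h|^2\le c|H|^2$. It is still the threshold in recent work on quadratic pinching, such as [Ly].

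Three later convergence theorems go beyond Theorem AB.

* Baker and Nguyen [BN] treat surfaces in $\mathbb R^4$ with $|h|^2+2(1-\frac43c)|K^\perp|\le c|H|^2$, $c\le\frac{29}{40}$. Here $K^\perp$ is the normal curvature.
* Chow [C] treats $n\ge10$ under the condition $|B|^2I+n\sum_\alpha B_\alpha^2\le\frac1{n-1}|H|^2I$.
* Nguyen and Vogiatzi [NV] treat $n\ge5$ under "quadratic convexity". Their hypotheses imply $|h|^2<\frac4{3n}|H|^2$.

None of these applies when $n=3$ or $n=4$, or to surfaces of codimension at least three.

Let $\sigma_1\ge\sigma_2\ge\dots\ge0$ be the singular values of $B$. Thus there is an orthonormal normal frame, which we call *adapted*, with $\langle B_\alpha,B_\beta\rangle=\sigma_\alpha^2\delta_{\alpha\beta}$.

**Theorem 1.** *Suppose that $F_0$, of any codimension, satisfies $H\neq0$ and*
$$
\begin{aligned}
|h|^2&\le\tfrac7{10}|H|^2 &&\text{if } n=2,\\
|h|^2&\le\tfrac{10}{21}|H|^2 &&\text{if } n=3,\\
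|B|^2+(n-3)\sigma_1^2+\sigma_2^2&\le\tfrac{n-2}{n(n-1)}|H|^2 &&\text{if } n\ge4 .
\end{aligned}
$$
*Then the flow shrinks to a round point.*

**Theorem 2.** *For every $c>\frac34$ there is an immersion $S^2\to\mathbb R^5$ with $|h|^2<c|H|^2$ everywhere whose flow does not shrink to a round point.*

Consequently
$$\boxed{\ \tfrac7{10}\le c_2^*\le\tfrac34,\qquad \tfrac{10}{21}\le c_3^*\le\tfrac12 .\ }$$
The exact values are not determined here.

**Comparison.** Theorem 1 strictly extends Theorem AB in every dimension. For $n=2$ it is new in codimension at least three, since codimension two falls under [BN].

For $n\ge4$, the left side of our condition is at most $(n-2)|B|^2$, so the hypothesis of Theorem AB implies ours. The constant on the right is sharp, by $S^{n-1}(\varepsilon)\times S^1$.

To see that the condition admits new tensors, let the nonzero $B_\alpha$ be $s(E_{1j}+E_{j1})$, $2\le j\le n$, with $s$ chosen to give equality. Then
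$$|B|^2=\frac{n-2}{n(2n-3)}|H|^2>\frac1{3n}|H|^2,\qquad \sum_\alpha|B_\alpha e_1|^2=\tfrac12|B|^2 .$$
This tensor violates the hypotheses of [AB], [NV] and [C]. The last two papers in turn admit tensors that we do not.

**Method.** We do not try to preserve the quadratic inequality. We place it inside a larger cone, defined by a convex function of $B$, and preserve that cone. Convexity controls the gradient terms, and a commutator inequality of Lu [Lu] controls the reaction terms.

For $n=2$ the cone is $|h|^2+\frac29\sigma_1\sigma_2\le\frac{13}{18}|H|^2$. This has the form introduced in [BN], with different constants. The quantity $|B|^2+\sigma_2^2$ appears in Lu's work on minimal submanifolds.

## 2. Preliminaries

Put $\mathcal L=\partial_t-\Delta$ and $\rho=|H|^2/n$. Where $H\ne0$, put $\nu=H/|H|$ and $A=\langle h,\nu\rangle$. We use the following standard facts from [AB] and [B, Chapters 2–4].

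The solution is unique, $T<\infty$, and $|h|$ is unbounded as $t\to T$. With the natural metric connections over spacetime,
$$(\nabla_t-\Delta)h=Q(h),\qquad Q(h)_\alpha=\sum_\beta\Big(\langle h_\alpha,h_\beta\rangle h_\beta+[h_\beta,[h_\beta,h_\alpha]]\Big).$$
Taking the trace and the traceless part gives
$$\mathcal L\rho=-\tfrac2n|\nabla H|^2+2|A|^2\rho,\qquad(\nabla_t-\Delta)B=Q(B)+\rho\,\langle B,\nu\rangle\otimes\nu. \tag{1}$$
The derivatives of $h$ satisfy
$$(\nabla_t-\Delta)\nabla^mh=\sum_{i+j+l=m}\nabla^ih*\nabla^jh*\nabla^lh. \tag{2}$$
The Codazzi equation gives $|\nabla h|^2\ge\frac3{n+2}|\nabla H|^2$. Hence
$$\tfrac1n|\nabla H|^2\le\tfrac{n+2}{2(n-1)}|\nabla B|^2,\qquad|\nabla h|^2\le3|\nabla B|^2. \tag{3}$$

A continuous function $u$ satisfies $\mathcal Lu\ge f$ at a point *in the barrier sense* if there is a smooth $\tilde u\ge u$ nearby with $\tilde u=u$ and $\mathcal L\tilde u\ge f$ at that point. If $u$ attains its minimum over a backward neighbourhood at such a point, then $f\le0$ there. So the weak maximum principle holds.

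The strong maximum principle also holds. If $u\ge0$ and $\mathcal Lu\ge0$ in the barrier sense on $U\times(t_1,t_2]$, with $U$ connected, and $u$ vanishes somewhere at time $t_2$, then $u\equiv0$. Indeed, $u$ is a viscosity supersolution and [DL] applies. Barriers are used similarly in [C].

**Lemma 3** (Lu [Lu]). *Let $S$ and $C_\beta$ be symmetric matrices, with the $C_\beta$ mutually orthogonal. Then*
$$\sum_\beta|[S,C_\beta]|^2\le|S|^2\Big(\sum_\beta|C_\beta|^2+\max_\beta|C_\beta|^2\Big).$$

*Proof.* Assume $S=\operatorname{diag}(s_i)$ and $|S|=1$. The left side equals $\sum_{i<j}(s_i-s_j)^2w_{ij}$, where $w_{ij}=2\sum_\beta(C_\beta)_{ij}^2$. We have $\sum_{i<j} w_{ij}\le\sum|C_\beta|^2$, and Bessel's inequality gives $w_{ij}\le\max|C_\beta|^2$. It therefore suffices to show
$$\sum_{i<j}\big((s_i-s_j)^2-1\big)_+\le1.$$
A pair contributing to this sum has $s_is_j<0$ and $s_i^2+s_j^2>\frac12$. So no two contributing pairs are disjoint, and no three form a triangle. They therefore share an index $i$. If there are $m\ge1$ of them, summing over them gives
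$$\sum_j(s_i-s_j)^2\le\sum_j\big((1+\tfrac1m)s_i^2+(1+m)s_j^2\big)\le m+1.\qquad∎$$

In an adapted frame, Lemma 3 yields
$$\langle B_\alpha,Q(B)_\alpha\rangle=\sigma_\alpha^4+\sum_\beta|[B_\alpha,B_\beta]|^2\le\sigma_\alpha^2\Big(|B|^2+\max_{\beta\ne\alpha}\sigma_\beta^2\Big). \tag{4}$$

## 3. The pinching function

Let $\mathcal V=\operatorname{Sym}^2_0(\mathbb R^n)\otimes\mathbb R^k$. Put $\kappa=2$ if $n=2$, $\kappa=\frac54$ if $n=3$, and $\kappa=\frac{n-1}{n-2}$ if $n\ge4$. Then $\kappa>1$ and $\kappa\ge\frac{n+2}{2(n-1)}$, and the second inequality is strict for $n\ge4$.

For $n\ge4$ define
$$\Gamma(B)=\kappa\big(|B|^2+(n-3)\sigma_1^2+\sigma_2^2\big).$$
For $n=2,3$ define
$$\Gamma(B)=\kappa|B|^2+N(B)^2,\qquad N(B)=\max_{L\in K}\langle L,B\rangle,$$
where
$$K=\begin{cases}\{L\in\mathcal V:\ \sigma_1(L)\le\frac12\},&n=2,\\[2pt] \{L\in\mathcal V:\ |L|^2\le\frac{13}{12},\ \ 12|L|^2+32\sigma_1(L)^2\le33\},&n=3.\end{cases}$$
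The function $\Gamma$ is continuous, homogeneous of degree two, and $O(n)\times O(k)$-invariant.

We now compute it for $n=2,3$. Fix $B\ne0$ and an adapted frame, and put
$$\xi=\sigma_1,\qquad\eta=(|B|^2-\sigma_1^2)^{1/2},\qquad\tau=\eta/\xi .$$

**The case $n=2$.** Since $\dim\operatorname{Sym}_0^2(\mathbb R^2)=2$, we have $\eta=\sigma_2$. For $L\in K$,
$$\langle L,B\rangle\le\sum|L_\alpha|\sigma_\alpha\le\tfrac12(\xi+\eta).$$
Equality holds for $L_\alpha=B_\alpha/(2\sigma_\alpha)$, with $L_\alpha=0$ when $\sigma_\alpha=0$. Thus $N=\frac12(\xi+\eta)$ and
$$\tfrac94|B|^2\le\Gamma\le\tfrac52|B|^2. \tag{5}$$
The upper bound is strict unless $\sigma_1=\sigma_2$.

**The case $n=3$.** For $L\in K$ put $a=|L_1|$ and $b=(|L|^2-a^2)^{1/2}$. Then $\langle L,B\rangle\le a\xi+b\eta$. Since $a\le\sigma_1(L)$,
$$a^2+b^2\le\tfrac{13}{12},\qquad44a^2+12b^2\le33 .$$
In the first quadrant the two boundary curves meet at $a^2=\frac58$, $b^2=\frac{11}{24}$. The maximum of $a\xi+b\eta$ over this convex planar region is attained at the following point.

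1. If $\tau^2\le\frac3{55}$: on the ellipse, at $(a,b)=(\frac34\xi,\frac{11}4\eta)\big/(\frac34\xi^2+\frac{11}4\eta^2)^{1/2}$.
2. If $\frac3{55}\le\tau^2\le\frac{11}{15}$: at the corner.
3. If $\tau^2\ge\frac{11}{15}$: on the circle, with $(a,b)$ proportional to $(\xi,\eta)$.

For this $(a,b)$ set $L_1=aB_1/\xi$ and $L_\alpha=bB_\alpha/\eta$ for $\alpha\ge2$, with $L_\alpha=0$ if $\eta=0$. In cases 1 and 2 we have $b\le a$, and in case 3 the tensor $L$ is proportional to $B$. So $\sigma_1(L)=a$ in every case. Hence $L\in K$, and $N=a\xi+b\eta$.

The set $K$ lies between the balls $|L|^2\le\frac34$ and $|L|^2\le\frac{13}{12}$, so
$$2|B|^2\le\Gamma\le\tfrac73|B|^2. \tag{6}$$

By (5), (6) and the definition for $n\ge4$, **the hypothesis of Theorem 1 implies $\Gamma(B)\le\rho$.**

**Lemma 4.** *Fix $B\in\mathcal V$ and an adapted frame, and write $\Gamma=\Gamma(B)$. There is a symmetric bilinear form $q$ on $\mathcal V$ with the following properties.*

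**(a)** *$\kappa|X|^2\le q(X,X)\le\Gamma(X)$ for all $X$, and $q(B,B)=\Gamma$.*

**(b)** *$q(B,X)=\sum g_\alpha\langle B_\alpha,X_\alpha\rangle$ with $g_\alpha\ge\kappa$. The numbers $G_\alpha=g_\alpha\sigma_\alpha^2$, whose sum is $\Gamma$, satisfy $G_\alpha-\sigma_\alpha^2\le G_1-\sigma_1^2$.*

**(c)** *The number*
$$\mathcal E=(\Gamma-G_1)(\Gamma-|B|^2)-G_1(\eta^2+\sigma_2^2)$$
*is nonnegative. It vanishes only if $\sigma_2=0$, or if $n=2$ and $\sigma_2=\sigma_1/3$.*

*Proof.* If $B=0$, take $q=\kappa\langle\cdot,\cdot\rangle$. Assume $B\ne0$.

For $n\ge4$ take
$$q(X,X)=\kappa\big(|X|^2+(n-3)|X_1|^2+|X_2|^2\big).$$
Part (a) follows from $|X_1|^2\le\sigma_1(X)^2$ and $|X_1|^2+|X_2|^2\le\sigma_1(X)^2+\sigma_2(X)^2$. Part (b) holds because the $g_\alpha$ are nonincreasing and exceed $1$. Moreover,
$$G_1=(n-1)\xi^2,\qquad\Gamma-G_1=\kappa(\eta^2+\sigma_2^2),\qquad\Gamma-|B|^2\ge(n-2)\xi^2+\sigma_2^2 .$$
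Since $\kappa(n-2)=n-1$, we get $\mathcal E\ge\kappa(\eta^2+\sigma_2^2)\sigma_2^2$. This proves (c).

For $n=2,3$ take $q(X,X)=\kappa|X|^2+\langle L,X\rangle^2$, with $L$ the maximiser constructed above. Part (a) holds because $\pm L\in K$. Each $L_\alpha$ is a nonnegative multiple of $B_\alpha$, and
$$G_\alpha=\kappa\sigma_\alpha^2+N|L_\alpha|\sigma_\alpha,\qquad |L_\alpha|\le|L_1|.$$
This gives (b).

In each case we have
$$\Gamma=P\xi^2+2\beta\xi\eta+R\eta^2,\qquad G_1=P\xi^2+\beta\xi\eta,$$
with $P,\beta,R$ as in the table below. Since $\sigma_2\le\eta$, it follows that $\mathcal E\ge\xi^3\eta\,\Pi(\tau)$, where
$$
\begin{aligned}
\Pi(\tau)&=(\beta+R\tau)\big(P-1+2\beta\tau+(R-1)\tau^2\big)-2\tau(P+\beta\tau)\\
&=\beta(P-1)+\big(2\beta^2+R(P-1)-2P\big)\tau+3\beta(R-1)\tau^2+R(R-1)\tau^3 .
\end{aligned}
$$

| Case | $P$ | $\beta$ | $R$ | $\Pi(\tau)$ |
|---|---|---|---|---|
| $n=2$ | $\frac94$ | $\frac14$ | $\frac94$ | $\frac5{16}(1+\tau)(1-3\tau)^2$ |
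| $n=3$, case 1 | $2$ | $0$ | $4$ | $12\tau^3$ |
| $n=3$, case 2 | $\frac{15}8$ | $\sqrt{55/192}$ | $\frac{41}{24}$ | $\frac78\beta-\frac{323}{192}\tau+\frac{17}8\beta\tau^2+\frac{697}{576}\tau^3$ |
| $n=3$, case 3 | $\frac73$ | $0$ | $\frac73$ | $\frac{14}9\tau(2\tau^2-1)$ |

The first two rows give (c) at once. In the last row $\Pi>0$, because $\tau^2\ge\frac{11}{15}$. In the third row, $\beta>0.53$ and $\tau^3\ge\tau^2-\tau/4$ give
$$\Pi\ge0.46-1.7\tau+1.1\tau^2+1.2\tau^3\ge0.46-2\tau+2.3\tau^2>0,$$
since $0.46\cdot2.3>1$. ∎

## 4. The differential inequality

For $0\le\lambda\le1$ put
$$u_\lambda=\lambda\rho-\Gamma(B),\qquad\delta_\lambda=\kappa-\lambda\tfrac{n+2}{2(n-1)}\ge0 .$$
Note that $\delta_\lambda>0$ if $\lambda<1$ or $n\ge4$.

**Proposition 5.** *At every point of a mean curvature flow where $H\ne0$,*
$$\tfrac12\mathcal Lu_\lambda\ \ge\ \delta_\lambda|\nabla B|^2+|A|^2u_\lambda+\theta u_1+\mathcal D \tag{7}$$
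*in the barrier sense, for some numbers $\theta\in[0,\Gamma]$ and $\mathcal D\ge0$. Moreover:*

* *if $\theta=0$, then $h=A\otimes\nu$ at the point;*
* *if $\mathcal D=0$, then either $h=A\otimes\nu$ at the point, or $n=2$ and $\sigma_2=\sigma_1/3$.*

*Proof.* Choose an orthonormal tangent frame and an adapted normal frame at the point. Extend them by parallel transport along radial geodesics, and then along time lines. Keep the form $q$ of Lemma 4 constant in these frames.

By Lemma 4(a), $\tilde u=\lambda\rho-q(B,B)$ is a smooth upper barrier for $u_\lambda$. Let $\nu_\alpha$ be the components of $\nu$, and put $E=\sum g_\alpha\langle B_\alpha,Q(B)_\alpha\rangle$. By (1) and Lemma 4(b), at the point,
$$\tfrac12\mathcal L\tilde u=\sum_iq(\nabla_iB,\nabla_iB)-\tfrac\lambda n|\nabla H|^2+\lambda\rho|A|^2-\rho\sum_\alpha\nu_\alpha^2G_\alpha-E .$$
By Lemma 4(a) and (3), the gradient terms are at least $\delta_\lambda|\nabla B|^2$.

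Since $|A|^2=\rho+\sum\nu_\alpha^2\sigma_\alpha^2$, the remaining terms equal $|A|^2u_\lambda+\theta(\rho-\Gamma)+\mathcal D$, where
$$\theta=\sum_\alpha\nu_\alpha^2(\Gamma-G_\alpha),\qquad\mathcal D=\Gamma\sum_\alpha\nu_\alpha^2(\Gamma-G_\alpha+\sigma_\alpha^2)-E .$$
Clearly $0\le\theta\le\Gamma$. By (4),
$$E\le\Gamma|B|^2+G_1\sigma_2^2+(\Gamma-G_1)\sigma_1^2=\Gamma(\Gamma-G_1+\sigma_1^2)-\mathcal E .$$
Therefore
$$\mathcal D\ge\mathcal E+\Gamma\sum_\alpha\nu_\alpha^2\big[(G_1-\sigma_1^2)-(G_\alpha-\sigma_\alpha^2)\big]. \tag{8}$$
Both terms on the right are nonnegative by Lemma 4. This proves (7).

For the last two assertions we may assume $B\ne0$.

Suppose $\theta=0$. If $\nu_\alpha\ne0$, then $G_\alpha=\Gamma$, so $B_\beta=0$ for all $\beta\ne\alpha$. Only one index $\alpha$ can have this property, so $h=A\otimes\nu$.

Suppose $\mathcal D=0$. Then $\mathcal E=0$. Outside the exceptional case for $n=2$, this gives $\sigma_2=0$. As $G_1>\sigma_1^2$, inequality (8) then forces $\nu_1^2=1$. Again $h=A\otimes\nu$. ∎

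**Lemma 6.** *Suppose $H\ne0$, $B\neq0$, $\nabla B=0$ and $h=A\otimes\nu$ on an open subset of a submanifold. Then, on that subset, $A$ has a nontrivial kernel and $\Gamma\ge\rho$.*

*Proof.* By (3), $\nabla h=0$, so $A$ is parallel. The Ricci identity and the Gauss equation give $a_ia_j(a_i-a_j)=0$ for its eigenvalues $a_i$. Thus $A$ has $m\geq1$ equal nonzero eigenvalues and $n-m$ zero ones. Since $B\ne0$, we have $m<n$, and so
$$|B|^2=\frac{n-m}m\rho\ge\frac\rho{n-1}.$$
When $\sigma_2=0$, the formulas of Section 3 give $\Gamma\ge(n-1)|B|^2$ in every dimension. ∎

## 5. Proof of Theorem 1

### Step 1. The inequality $\Gamma\le\rho$ becomes strict

Choose $t_0>0$ such that $H\ne0$ on $M\times[0,t_0]$. On this set (7) gives $\mathcal Lu_1\ge-C|u_1|$. Since $u_1\ge0$ initially, the weak maximum principle gives $u_1\ge0$. Then (7) gives $\mathcal Lu_1\ge0$.

Suppose $u_1$ vanishes somewhere at time $t_0$. By the strong maximum principle, $u_1\equiv0$ on $M\times[0,t_0]$. In particular $B\neq0$ there. By (7), $\mathcal D=0$ and $\delta_1|\nabla B|^2=0$ for $0<t\le t_0$. We reach a contradiction in each dimension.

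* If $n=2$, then $\sigma_2\le\sigma_1/3$ for $t>0$, and by continuity at $t=0$. So $\Gamma<\frac52|B|^2\le\rho$ at $t=0$, contrary to $u_1\equiv0$.
* If $n=3$, then likewise $\sigma_2=0$ at $t=0$. So $\Gamma=2|B|^2<\frac73|B|^2\le\rho$ there, again a contradiction.
* If $n\ge4$, Lemma 6 shows that at time $t_0$ every point has a unit vector $v$ with $h(v,v)=0$. This is impossible at a maximum of $|F|^2$.

Hence $u_1>0$ at time $t_0$.

### Step 2. A uniform gap persists

Choose $\lambda_0\in(0,1)$ and $\varepsilon>0$ with $u_{\lambda_0}>\varepsilon$ at time $t_0$. Suppose $u_{\lambda_0}$ reaches the value $\varepsilon$ at a first later time. At the point where it does so, $H\ne0$ and $u_1>0$. Then (7) gives $\mathcal Lu_{\lambda_0}\ge2|A|^2\varepsilon>0$, which is impossible at such a minimum. Therefore
$$H\ne0,\qquad\Gamma\le\lambda_0\rho,\qquad|h|\le C|H|\qquad\text{on }M\times[t_0,T). \tag{9}$$
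From now on we work on this set. Constants may depend on the flow but not on $t$.

### Step 3. Derivative estimates

We follow the idea of the gradient estimates in [HS] and [LN]. Fix $\lambda_1\in(\lambda_0,1)$ and put $w=u_{\lambda_1}$. By (3), (7) and (9), there is $c>0$ with
$$w\ge c|H|^2,\qquad\mathcal Lw\ge c|\nabla h|^2 .$$
By (2) and Kato's inequality, $\mathcal L|\nabla h|\le C|H|^2|\nabla h|$ wherever $\nabla h\ne0$.

Choose $\Lambda$ so large that $\Lambda w>|\nabla h|$ at time $t_0$ and $c^2\Lambda^2>C$. At a first zero of $\Lambda w-|\nabla h|$ we would have, in the barrier sense,
$$\mathcal L(\Lambda w-|\nabla h|)\ge(c^2\Lambda^2-C)|H|^2|\nabla h|>0,$$
which is impossible. Hence $|\nabla h|\le C|H|^2$, with a new constant $C$. By (1), also $\big|\mathcal L|H|\big|\le C|H|^3$.

Now put $y=|\nabla^2h|/|H|^3$ and $z=|\nabla h|^2/|H|^4$. The function $z$ is bounded. Where $y>0$, equation (2) and the bounds just obtained give
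$$\mathcal Ly\le C|H||\nabla y|+C|H|^2(1+y),$$
$$\mathcal Lz\le-2|H|^2y^2+C|H|^2(1+y),\qquad|\nabla z|\le C|H|(1+y).$$
Consider a maximum of $y+z$ over $M\times[t_0,t_1]$, $t_1<T$, at which $t>t_0$ and $y>0$. There $\nabla y=-\nabla z$, so $0\le-2y^2+C(1+y)$. It follows that $y$ is bounded independently of $t_1$. In particular,
$$\big|\nabla|H|\big|\le C|H|^2,\qquad\big|\partial_t|H|\big|\le C|H|^3. \tag{10}$$

### Step 4. Points of large curvature are almost umbilic

We combine a blow-up with the strong maximum principle, in the manner of [W].

Let $(p_j,t_j)$ be any sequence with $|H|(p_j,t_j)\to\infty$. Then $t_j\to T$. Rescale parabolically about these points so that $|H|=1$ at the base point and the base time is $0$.

By (9) and (10), on a backward parabolic neighbourhood of fixed size we have $\frac12\le|H|\le2$, and $h$ and $\nabla h$ are bounded. On a smaller fixed neighbourhood the flows are therefore graphs over the tangent plane at the base point, with gradients uniformly Lipschitz in space and time. The graph functions solve $\partial_tf=g^{il}(Df)D_{il}f$. By interior Schauder estimates, a subsequence converges smoothly to a flow on $U\times(-r^2,0]$, where $U$ is a ball and $\frac12\le|H|\le2$. Call such a flow a *local limit*.

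Define
$$\lambda_*=\lim_{s\to\infty}\ \sup\{\Gamma/\rho:\ |H|\ge s\}\in[0,\lambda_0].$$
Every local limit satisfies $u_{\lambda_*}\ge0$ and $u_1>0$. Choose the sequence so that $\Gamma/\rho\to\lambda_*$. Then $u_{\lambda_*}$ vanishes at the base point of the limit. By (7) and the strong maximum principle, it vanishes identically.

Applying (7) again gives $\nabla B=0$ and $\theta=0$, so $h=A\otimes\nu$ on the limit. If $\lambda_*>0$, then $B\ne0$, and Lemma 6 gives $\Gamma\ge\rho$. This contradicts $u_1>0$. Hence $\lambda_*=0$.

Every local limit therefore has $B\equiv0$, and so $\nabla h\equiv0$ by (3). Consequently
$$\frac{|B|}{|H|}+\frac{|\nabla h|}{|H|^2}\longrightarrow0\quad\text{uniformly as }|H|\to\infty. \tag{11}$$

### Step 5. Conclusion

Choose $t_j\to T$ such that $m_j=\max_M|H|(\cdot,t_j)\to\infty$, and let the maximum be attained at $p_j$. Integrating (11) along geodesics shows that $|H|=(1+o(1))m_j$ on the intrinsic ball of radius $2\pi n/m_j$ about $p_j$.

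By (11) and the Gauss equation, all sectional curvatures on this ball equal $(1+o(1))m_j^2/n^2$. By the Bonnet–Myers argument, for large $j$ no geodesic from $p_j$ of length $\frac32\pi n/m_j$ is minimising. So the ball is all of $M$.

Thus $|h|^2/|H|^2\to1/n$ uniformly on $M$ at the times $t_j$. For large $j$, Theorem AB applies to $F_{t_j}$, and the flow shrinks to a round point. ∎

## 6. Proof of Theorem 2

The Whitney sphere is the immersion
$$W:S^2\to\mathbb R^4,\qquad W(x)=\frac{(x_1,\,x_2,\,x_1x_3,\,x_2x_3)}{1+x_3^2}.$$
It is known to satisfy $|h|^2=\frac34|H|^2$; see [RU]. It is not itself a counterexample, because $H$ vanishes at the two poles. We remove these zeros while keeping a symmetry that forces a double point.

**Curvature of $W$.** Identify $\mathbb R^4$ with $\mathbb C^2$ by $y\mapsto(y_1+iy_3,y_2+iy_4)$. Away from the poles,
$$W=\gamma(s)(\cos\vartheta,\sin\vartheta),\qquad\gamma(s)=\frac{\cos s\,(1+i\sin s)}{1+\sin^2s}=re^{i\varphi},\qquad|s|<\tfrac\pi2 .$$
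The curve $\gamma$ is a loop of the lemniscate $r^2=\cos2\varphi$. Its curvature is $3r$, and $d\varphi/d\ell=r$ for arclength $\ell$. In the unit coordinate frame this gives
$$h_{11}=3r\,ie_1,\qquad h_{12}=r\,ie_2,\qquad h_{22}=r\,ie_1 .$$
So $|h|^2=12r^2=\frac34|H|^2$, and $H\ne0$ away from the poles.

**The perturbation.** Let $g,\nabla,h,H$ refer to $W$. Put $\phi=x_1^2+x_2^2$ and
$$F^\varepsilon=(W,\varepsilon\phi):S^2\to\mathbb R^5,\qquad Z=\nabla^2F^\varepsilon=(h,\varepsilon\nabla^2\phi).$$
Then
$$|Z|^2=\tfrac34|H|^2+\varepsilon^2|\nabla^2\phi|^2,\qquad|\operatorname{tr}_gZ|^2=|H|^2+\varepsilon^2(\Delta\phi)^2 .$$
At each pole $\nabla^2\phi$ is a positive multiple of $g$. So on a fixed neighbourhood of the poles, $\Delta\phi\ne0$ and $|\nabla^2\phi|^2\le\frac34(\Delta\phi)^2$. Outside this neighbourhood $|H|$ has a positive lower bound. Hence, on all of $S^2$,
$$0<|Z|^2\le(\tfrac34+C\varepsilon^2)|\operatorname{tr}_gZ|^2 .$$

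The metric of $F^\varepsilon$ is $g+\varepsilon^2d\phi^2$, and its second fundamental form $h^\varepsilon$ is the normal part of $Z$. Since $\langle Z,dF^\varepsilon(v)\rangle=\varepsilon^2d\phi(v)\nabla^2\phi$, the tangential part of $Z$ has norm at most $C\varepsilon|Z|$. Therefore
$$|h^\varepsilon|\le(1+C\varepsilon)|Z|,\qquad|H^\varepsilon|\ge|\operatorname{tr}_gZ|-C\varepsilon|Z| .$$
For small $\varepsilon>0$ we obtain $H^\varepsilon\ne0$ and $|h^\varepsilon|^2\le(\frac34+C\varepsilon)|H^\varepsilon|^2<c|H^\varepsilon|^2$.

**The double point persists.** The immersion $F=F^\varepsilon$ satisfies
$$F(-x_1,-x_2,x_3)=\operatorname{diag}(-1,-1,-1,-1,1)\,F(x),$$
$$F(x_1,x_2,-x_3)=\operatorname{diag}(1,1,-1,-1,1)\,F(x).$$
By uniqueness, both identities hold along the flow. The first shows that the poles are always mapped to the fifth coordinate axis. The second then shows that they have the same image.

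So no $F_t$ is an embedding. Embeddings of a closed manifold are open in $C^1$, so no rescalings and reparametrisations of the $F_t$ converge smoothly to an embedding. A multiple cover of a round sphere is also excluded, since $S^2$ is simply connected. ∎

## 7. Two remarks

**Pinching above $\frac4{3n}$ in higher dimensions.** The function $\Gamma$ defined for $n=3$ can be used for every $n\ge3$. Its algebra does not involve $n$, and $\frac54\ge\frac{n+2}{2(n-1)}$. Proposition 5 and Steps 1–2 hold as in the case $n=3$. By (6), if $H\ne0$ and $|h|^2\le\frac{10}{7n}|H|^2$ initially, then $|h|^2<\frac3{2n}|H|^2$ for as long as the flow exists.

**An obstacle to reaching $1/2$ when $n=3$.** Consider
$$h_1=\tfrac m{\sqrt3}I+\tfrac r{\sqrt2}\operatorname{diag}(1,-1,0),\qquad h_2=\tfrac s{\sqrt2}(E_{12}+E_{21}).$$
The reaction equation $h'=Q(h)$ becomes
$$m'=m(m^2+r^2),\qquad r'=r(m^2+r^2+2s^2),\qquad s'=s(2r^2+s^2).$$
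It preserves the relation $m=r+s$, and under this relation $(\log(s/r))'=-2sm$. Starting from $r=s=m/2>0$, where $|h|^2=\frac12|H|^2$, we get $s/r\to0$. The normalised limit is a nonconvex hypersurface tensor with $|h|^2=\frac23|H|^2$. So no closed cone that is invariant under the reaction equation, and whose hypersurface tensors are all weakly convex, contains $\{|h|^2\le\frac12|H|^2\}$.
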